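\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\const}{\mathrm{const}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\GII}{\Gamma_{\mathrm{II}}}
\newcommand{\GVI}{\Gamma_{\mathrm{VI}}}

\title{Shadowing a cycle through the Taub point\\ and the Bianchi VIII attractor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which Bianchi type VIII cosmologies converge to the Mixmaster attractor at the
singularity, in vacuum and for orthogonal perfect fluids with $1\le\gamma<2$. Unlike in type IX,
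there are vacuum solutions without rotational symmetry which do not converge to it. They shadow
a heteroclinic cycle containing an orbit of type $\mathrm{VI}_0$, and they fill exactly two smooth
cylinders. This answers a question left open by Brehm. In vacuum and with a fluid, all exceptions
lie on finitely many submanifolds of codimension at least 2. The shadowing solutions come from a
boundary value problem of Shilnikov type, posed after a regularization of the Taub point.
\end{abstract}

\section{Introduction}

Consider a spacetime of Bianchi type VIII which is empty or filled with an orthogonal perfect fluid
of density $\varrho$ and pressure $(\gamma-1)\varrho$, where $1\le\gamma<2$. Its metric is
$$
-|a_1a_2a_3|\,dt^2+|a_1|\,\omega_1^2+|a_2|\,\omega_2^2+|a_3|\,\omega_3^2 .
$$
Here $\omega_i$ is a standard left invariant coframe on the universal cover of $SL(2,\R)$, and the
functions $a_1(t)<0<a_2(t),a_3(t)$ carry the signs of the structure constants. We let $t$ increase
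towards the singularity and write $'=d/dt$. The Einstein equations are (see \cite{BKL,WE})
\begin{equation}\label{eq:main}
a_i'=a_i(2k_i-K),\qquad k_i'=a_i(a_j+a_l-a_i)-\beta\mu,\qquad \mu'=-\beta K\mu ,
\end{equation}
where $\{i,j,l\}=\{1,2,3\}$, $K=k_1+k_2+k_3>0$, $\beta=1-\gamma/2\in(0,1/2]$, and $\mu\ge0$ is a
constant multiple of $\varrho|a_1a_2a_3|$. They are subject to the constraint
$$
Q(k_1,k_2,k_3)+Q(a)+2\mu=0,\qquad Q(a)=\sum a_i^2-2\sum_{i<j}a_ia_j .
$$
We mostly use it in the form
\begin{equation}\label{eq:con}
2k_l(k_i+k_j)=k_l^2+(k_i-k_j)^2+Q(a)+2\mu .
\end{equation}
Since $Q(a)=a_1^2+(a_2-a_3)^2+2|a_1|(a_2+a_3)\ge0$, the constraint gives
\begin{equation}\label{eq:bounds}
k_l\ge0,\qquad K/3\le k_i+k_j\le K,\qquad Q(a)+2\mu\le K^2/3 .
\end{equation}

The scale invariant state $z=(a_i/K,k_i/K,\mu/K^2)$ satisfies an autonomous system in the time
$d\tau=K\,dt$. Up to a linear change of variables and time, this is the system of Wainwright and Hsu
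\cite{WH}. We have
\begin{equation}\label{eq:rates}
\frac{d}{d\tau}\ln\frac{|a_i|}{K}=\frac{2k_i}{K}-1+h,\qquad
\frac{d}{d\tau}\ln\frac{\mu}{K^2}=-\beta+2h,
\end{equation}
where
$$
h=-\frac{d\ln K}{d\tau}=\frac{Q(a)+3\beta\mu}{K^2}\in[0,1/3].
$$
So the system defines a complete flow $\phi^\tau$ on the set $\calM$ of all states with
$a_1\le0\le a_2,a_3$. The states of type VIII are those with $a_1a_2a_3\ne0$. They form a
4-manifold $\calM_0$ (vacuum) and a 5-manifold $\calM_+$ ($\mu>0$). We denote by $\omega(z)$ the
limit set of $\phi^\tau(z)$ as $\tau\to+\infty$.

The {\it Kasner circle} $\{a=0,\ \mu=0\}$ consists of equilibria. Together with the heteroclinic
orbits of type II it forms the {\it Mixmaster attractor}
$$
\calA=\{z\in\calM:\ a_1a_2=a_1a_3=a_2a_3=\mu=0\}.
$$
A solution with $a_2\equiv a_3$ and $k_2\equiv k_3$ is called locally rotationally symmetric (LRS).
The attractor problem asks which of the other type VIII solutions have $\omega(z)\subset\calA$.

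Take the two points of the Kasner circle with $k_1=k_2$:
$$
P_0:\ (k_i/K)=(\tfrac12,\tfrac12,0),\qquad P_1:\ (k_i/K)=(\tfrac16,\tfrac16,\tfrac23).
$$
The Taub point $P_0$ represents a flat spacetime, and the circle is not normally hyperbolic there.
The two points are joined by the invariant arcs
\begin{align*}
\GII&=\{a_1=a_2=0,\ k_1=k_2,\ \mu=0\},\\
\GVI&=\{a_1+a_2=a_3=0,\ k_1=k_2,\ \mu=0\}.
\end{align*}
The ratio $k_3/K$ strictly decreases in the interior of $\GII$ and strictly increases in the
interior of $\GVI$. Hence $\calC=\GII\cup\GVI$ is a heteroclinic cycle. It is {\it not} contained in
$\calA$. Exchanging the indices 2 and 3 gives a second cycle $\calC'$.

\begin{thm}\label{thm:exist}
Let $\calE$ be the set of states $z$ of type VIII with $\omega(z)=\calC$. Then:
\begin{itemize}
\item $\calE\cap\calM_0$ and $\calE\cap\calM_+$ are nonempty embedded $C^\infty$ submanifolds of
codimension 2 in $\calM_0$ and $\calM_+$ respectively.
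\item $\calE\cap\calM_0$ is a cylinder $S^1\times\R$ whose lines $\{\cdot\}\times\R$ are the orbits.
\end{itemize}
The same holds for $\calC'$.
\end{thm}

\begin{rem}
On these solutions the Kasner exponents $1-2k_i/K$ alternate forever between the neighborhoods of
$(0,0,1)$ and $(\frac23,\frac23,-\frac13)$. The passage from the first triple to the second is not
allowed by the transition law of \cite{BKL}.
\end{rem}

The next theorem shows that there are no other unexpected limit sets.

\begin{thm}\label{thm:class}
Every solution of type VIII which is not LRS has exactly one of the following properties:
\begin{itemize}
\item $\omega(z)\subset\calA$.
\item $\omega(z)=\calC$ or $\omega(z)=\calC'$.
\item It is not a vacuum solution, and it tends to an equilibrium with $\mu>0$ and $a_2a_3=0$.
\end{itemize}
\end{thm}

The equilibria in the last item are the flat Friedmann point, three points of type II and two points
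of type $\mathrm{VI}_0$. They are hyperbolic, and for our direction of time their stable manifolds
have dimensions 3, 2 and 1 respectively \cite{WH,WE}. This fact is needed only for

\begin{cor}\label{cor:generic}
Both in $\calM_0$ and in $\calM_+$, the states with $\omega(z)\not\subset\calA$ lie in a finite union
of immersed submanifolds of codimension at least 2.
\end{cor}

The attractor conjectures for types VIII and IX are stated in \cite{WE}. Ringstr\"om \cite{Rin1}
proved that non-LRS vacuum solutions of both types oscillate. In \cite{Rin2} he settled type IX,
including fluids; see \cite{HU2} for another proof. In type IX {\it every} non-LRS vacuum solution
converges to the attractor. By Theorem \ref{thm:exist}, this statement is false in type VIII.

The closest earlier work is Brehm's \cite{Brehm}. He proved convergence to $\calA$ for type VIII
vacuum solutions outside a meagre set of measure zero. He also described how a non-LRS exception would
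have to behave, and left open whether there is one. The possible role of type $\mathrm{VI}_0$ orbits
and of the cycle $\calC$ was recognized in \cite{HU1,HU2,Brehm}. What is new here is the existence of
exceptional solutions, their exact description, and the case of a fluid, for which we know of no
earlier attractor theorem in type VIII. The analogous problem in modified gravity is discussed in
\cite{BBL}.

Solutions shadowing heteroclinic chains were constructed in \cite{LHWG,Beguin,RT,BD}. Those chains
lie in $\calA$ and do not contain Taub points.

The boundary value formulation used for Theorem \ref{thm:exist} is modeled on that in the paper of Bolotin and Negrini \cite{BN},
which builds on Shilnikov's work \cite{Shil}. To shadow a chain of orbits heteroclinic to a manifold
of equilibria, they prescribe some variables at the beginning of a long passage and the others at its
end. The variables are chosen so that this boundary value problem has a smooth limit as the passage
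time tends to infinity. Their theorems require normal hyperbolicity, so they do not apply at $P_0$,
and we do not use their generating functions. We first blow up the cycle. In the new variables one
boundary value problem (Theorem \ref{thm:bvp}) covers any number of turns around $\calC$, with
estimates independent of this number. Theorem \ref{thm:class} rests on a function which is monotone
along all solutions of type VIII (Proposition \ref{prop:F}).

\section{Regularization of the cycle}\label{sec:reg}

Introduce variables adapted to $\calC$:
$$
a_1=-\tfrac12pe^{-x},\quad a_2=\tfrac12pe^{x},\quad c=a_3,\quad
k=k_3,\quad m=k_2-k_1,\quad S=k_1+k_2 .
$$
Then (\ref{eq:main}) and (\ref{eq:con}) give
\begin{equation}\label{eq:pc}
\begin{aligned}
&p'=-kp,\qquad c'=(k-S)c,\qquad k'=-c(c-p\sinh x)-\beta\mu,\\
&x'=m,\qquad m'=p\cosh x\,(c-p\sinh x),
\end{aligned}
\end{equation}
\begin{equation}\label{eq:con2}
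2kS=k^2+m^2+p^2+(c-p\sinh x)^2+2\mu .
\end{equation}
In type VIII we have $k,p,c>0$, and (\ref{eq:con2}) determines $S$. Put
$$
E=k^2+p^2+c^2+2\mu,\qquad \sigma=\frac{E}{2k},\qquad q=\frac{pc}{\sigma^2}.
$$
Thus $\sigma$ is the value of $S$ for $x=m=0$. Define a point $w$ of the simplex
$\Delta=\{w_i\ge0,\ \sum w_i=1\}$, a vector $Z=(X,Y)\in\R^2$ and a time $s$ by
$$
(w_0,w_1,w_2,w_3)=\frac{(k^2,p^2,c^2,2\mu)}{E},\qquad x=qX,\quad m=q\sigma Y,\qquad ds=\sigma\,dt .
$$
Then
\begin{equation}\label{eq:ratios}
\frac k\sigma=2w_0,\quad \frac{p^2}{\sigma^2}=4w_0w_1,\quad \frac{c^2}{\sigma^2}=4w_0w_2,\quad
\frac{\mu}{\sigma^2}=2w_0w_3,\quad q=4w_0\sqrt{w_1w_2}.
\end{equation}
Set $\Pi=w_0w_1w_2$ and $H=4w_0(w_1+\beta w_3)$. We write $O(\Pi)$ for the product of $\Pi$ and a
real analytic function on $\Delta\times\R^2$.

\begin{prop}\label{prop:reg}
The system extends analytically to $\Delta\times\R^2$, where it has the form
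\begin{equation}\label{eq:reg}
\frac{dw_i}{ds}=w_i\Big(f_i-\sum_jw_jf_j\Big),\qquad
\frac{dZ}{ds}=A(w)Z+\begin{pmatrix}0\\1\end{pmatrix}+O(\Pi),
\end{equation}
\begin{gather*}
(f_0,f_1,f_2,f_3)=\big(-4w_2-2\beta w_3,\ -4w_0,\ 4w_0-2,\ -\beta(1+2w_0)\big)+O(\Pi),\\
A(w)=\begin{pmatrix}1-2H&1\\-4w_0w_1&1-H\end{pmatrix}.
\end{gather*}
Moreover
\begin{equation}\label{eq:q}
\frac{d\ln q}{ds}=-1+2H+O(\Pi),\qquad
\frac{d\ln(w_0w_3)}{ds}=-\beta(1+2w_0)+2H+O(\Pi).
\end{equation}
\end{prop}

\begin{proof}
Since $x^2=16w_0\Pi X^2$, both $\cosh x$ and $(\sinh x)/x$ are $1+O(\Pi)$. By (\ref{eq:ratios}),
$$
\frac{m^2}{E}=4\Pi Y^2,\qquad \frac{pc\sinh x}{E}=4\Pi X\,\frac{\sinh x}{x},\qquad
\frac{p^2\sinh^2x}{E}=w_1\sinh^2x .
$$
All three are $O(\Pi)$, so (\ref{eq:con2}) gives $S/\sigma=1+O(\Pi)$. Let $f_i$ be the logarithmic
$s$-derivatives of $k^2,p^2,c^2,\mu$. They equal $4k'/E$, $-2k/\sigma$, $2(k-S)/\sigma$ and
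$-\beta(k+S)/\sigma$. This gives the equations for $w$, and also
$$
\frac{d\ln\sigma}{ds}=\sum_jw_jf_j-\frac{f_0}2=-H+O(\Pi).
$$
Together with $(pc)'=-Spc$ this yields (\ref{eq:q}). Finally, by (\ref{eq:pc}),
$$
\frac{dx}{ds}=qY,\qquad
\frac{dm}{ds}=q\sigma\cosh x\,\Big(1-4w_0w_1X\frac{\sinh x}{x}\Big).
$$
Differentiating $X=x/q$ and $Y=m/(q\sigma)$, we get the equation for $Z$.
\end{proof}

The cycle is replaced by the invariant set
$$
\Lambda=\{q=w_0w_3=0\}=\{w_0=0\}\cup\{w_1=w_3=0\}\cup\{w_2=w_3=0\}\subset\Delta .
$$
The face $w_0=0$ is the blown up point $P_0$, the vertex $w_0=1$ is $P_1$, and the two edges are
$\GII$ and $\GVI$. On $\Lambda$ we have $\Pi=0$. So there $w$ moves independently of $Z$, and the
equation for $Z$ is linear.

\begin{lem}\label{lem:vert}
For any neighborhood of the set of vertices of $\Delta$, the total time which an orbit in $\Lambda$
spends outside it is bounded by a constant independent of the orbit.
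\end{lem}

\begin{proof}
On the two edges $f_0-f_2=-2$ and $f_0-f_1=4w_0$ respectively. Hence the interior of each edge is a
single orbit joining vertices. On the face $w_0=0$ we have $(f_1,f_2,f_3)=(0,-2,-\beta)$, so the
logarithm of each ratio of two nonzero coordinates changes at a fixed nonzero rate. Away from the
vertices one of these logarithms lies in a fixed bounded interval.
\end{proof}

We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants.

\begin{lem}\label{lem:comp}
If $|x|\le R$ and $|m|\le Rp$, in particular if $|Z|\le R$, then
$$
\sigma\asymp K,\qquad q\asymp a_2a_3/K^2,\qquad w_0w_3\asymp\mu/K^2,
$$
with constants depending only on $R$.
\end{lem}

\begin{proof}
The right hand side of (\ref{eq:con2}) is $\asymp E$, so $\sigma\asymp S\asymp K$. Also
$a_2\asymp p$. It remains to use (\ref{eq:ratios}). Since $p,c\le\sigma$, the bound $|Z|\le R$ does
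imply $|x|\le R$ and $|m|\le Rp$.
\end{proof}

The rest of the paper is arranged as follows. In section \ref{sec:mon} we confine the limit sets by
means of monotone functions. The boundary value problem for system (\ref{eq:reg}) is stated in section
\ref{sec:bvp} and solved in section \ref{sec:proof}. In section \ref{sec:W} we show that a vacuum
limit set which is not contained in $\calA$ is one of the two cycles. Theorems \ref{thm:exist} and
\ref{thm:class} are deduced in section \ref{sec:end}.

\section{Monotone functions}\label{sec:mon}

We start with the pair $a_2,a_3$, which have the same sign. Put
$$
a_2=\tfrac12\bar pe^{\bar x},\quad a_3=\tfrac12\bar pe^{-\bar x},\quad
\bar m=k_2-k_3,\quad \bar S=k_2+k_3,\qquad
F=\frac{\bar S-\frac12\bar m\tanh\bar x}{\bar p}.
$$
The function $F$ is scale invariant. By (\ref{eq:bounds}),
\begin{equation}\label{eq:Fsize}
\frac{K}{12\sqrt{a_2a_3}}\le F\le\frac{3K}{4\sqrt{a_2a_3}}.
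\end{equation}

\begin{prop}\label{prop:F}
For any solution of type VIII:
\begin{itemize}
\item $F'>0$.
\item For $\tau\ge0$, the ratio $a_2a_3/K^2$ is at most 81 times its initial value. The forward orbit
has compact closure in $\calM$.
\item If the solution is not LRS, then $a_2a_3/K^2\to0$ as $\tau\to+\infty$.
\end{itemize}
\end{prop}

\begin{proof}
We have $\bar p'=-k_1\bar p$, $\bar x'=\bar m$ and
\begin{align*}
\bar S'&=-\bar p^2\sinh^2\bar x-|a_1|\bar p\cosh\bar x-2\beta\mu,\\
\bar m'&=-\bar p\sinh\bar x\,(\bar p\cosh\bar x+|a_1|),\\
2k_1\bar S&=k_1^2+\bar m^2+\bar p^2\sinh^2\bar x+a_1^2+2|a_1|\bar p\cosh\bar x+2\mu .
\end{align*}
With $\nu=\bar m\tanh\bar x$, substitution gives
\begin{equation}\label{eq:F}
2\bar pF'=k_1^2-k_1\nu+\nu^2+a_1^2+|a_1|\bar p\sinh\bar x\tanh\bar x+2(1-2\beta)\mu .
\end{equation}
This is positive because $\beta\le1/2$. The second item follows from (\ref{eq:Fsize}) and
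(\ref{eq:bounds}).

Suppose that $a_2a_3/K^2$ does not tend to 0. Then $F$ has a finite limit, so on $\omega(z)$ we have
$\bar p>0$ and $F=\const$. By (\ref{eq:F}), $k_1=a_1=0$ on $\omega(z)$. The constraint then gives
$\bar m=\bar x=\mu=h=0$ there. By (\ref{eq:rates}), $|a_1|/K$ decays exponentially in $\tau$, so
$\int_0^\infty|a_1|\,dt<\infty$. The function $D=(\bar m/\bar p)^2+\sinh^2\bar x$ tends to 0, while
$$
D'=2k_1(\bar m/\bar p)^2-2|a_1|(\bar m/\bar p)\sinh\bar x\ge-|a_1|D .
$$
Hence $D\equiv0$, and the solution is LRS.
\end{proof}

Consider the compact invariant set $V$ and the base of its neighborhoods in $\calM$ given by
$$
V=\{a_2a_3=\mu=0\},\qquad N_\delta=\{a_2a_3<\delta K^2,\ \mu<\delta K^2\}.
$$
On $V$ we have $h=(|a_1|+a_2+a_3)^2/K^2$. If $a_l=0$ on an orbit in $V$, then $k_l$ is constant along
it. So by (\ref{eq:con}) the ratio $\kappa=k_l/K$ satisfies
\begin{equation}\label{eq:kappa}
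d\kappa/d\tau=h\kappa,\qquad h\le2\kappa .
\end{equation}

\begin{lem}\label{lem:aver}
For any $\eps>0$ there are $T,\delta>0$ such that $\int_0^Th(\phi^\tau(z))\,d\tau\le\eps T$ for all
$z\in N_\delta$.
\end{lem}

\begin{proof}
Let $z\in V$. If $\kappa=0$, then $h\equiv0$. Otherwise $d\kappa^{-1}/d\tau\ge-2$ by
(\ref{eq:kappa}), and $\kappa\le1$. Hence
$$
\int_0^Th\,d\tau=\ln\frac{\kappa(T)}{\kappa(0)}\le\ln(1+2T).
$$
Take $T$ with $\ln(1+2T)<\eps T$ and use the continuity of the flow.
\end{proof}

We also need a general property of limit sets.

\begin{lem}\label{lem:omega}
Let the forward orbit of $z$ have compact closure, let $G$ be continuous on $\calM$, and let
$\min_{\omega(z)}G<G_0<\max_{\omega(z)}G$. Then $\omega(z)$ contains a point $\zeta$ such that
$G(\zeta)=G_0$ and $G(\phi^\tau(\zeta))\ge G_0$ for all small $\tau\ge0$.
\end{lem}

\begin{proof}
Fix $G_1$ strictly between $G_0$ and the maximum. There are arbitrarily late time intervals on which
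$G\ge G_0$ and $G$ passes from $G_0$ to $G_1$. By uniform continuity their lengths are bounded below.
Take for $\zeta$ a limit of their initial states.
\end{proof}

\begin{prop}\label{prop:matter}
\begin{itemize}
\item For any $\delta_1>0$ there is $\delta_2>0$ such that forward orbits of type VIII starting in
$N_{\delta_2}$ stay in $N_{\delta_1}$.
\item A solution of type VIII which is not LRS either has $\omega(z)\subset V$, or tends to an
equilibrium with $\mu>0$ and $a_2a_3=0$.
\end{itemize}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:aver} with $\eps=\beta/4$. If the initial state is in $N_\delta$, then by
(\ref{eq:rates}) the ratio $\mu/K^2$ is multiplied by at most $e^{-\beta T/2}$ after time $T$, and by
at most $e^{\beta T/2}$ at intermediate times. If $81\delta_2<\delta$, Proposition \ref{prop:F} allows
us to iterate this for an orbit starting in $N_{\delta_2}$. This proves the first item, and shows that
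$\mu/K^2\to0$ on such orbits.

For a non-LRS solution, $a_2a_3=0$ on $\omega(z)$. If $\liminf\mu/K^2=0$, the orbit enters
$N_{\delta_2}$, and so $\omega(z)\subset V$. Otherwise $\mu/K^2$ is bounded away from 0 on
$\omega(z)$. Among the sets $\{i:a_i\ne0\}$ of the points of $\omega(z)$, choose a maximal one $I$.
Then $n=|I|\le2$.

If $n=0$, then on $\omega(z)$ the function $\Omega=6\mu/K^2\le1$ satisfies
$d\ln\Omega/d\tau=-\beta(1-\Omega)$. Hence $\Omega=1$, and $\omega(z)$ is the point $k_1=k_2=k_3$.

For $n=1,2$ we use the monotone functions of types II and $\mathrm{VI}_0$ known from
\cite{WH,WE,HU3}. Let $b=(2/\beta-3)/(3-n)>0$. Put $d_i=1$ for $i\in I$ and $d_i=1+b$ otherwise, so
that $\beta\sum d_i=2$. Let
$$
\ell=\sum d_ik_i,\qquad \lambda^{-1}=\sum_{i<j}d_id_j,\qquad
e_1=\frac{\lambda b}2,\qquad e_2=\frac{\lambda+(2-n)e_1}{\beta}.
$$
Here $\lambda^{-1}=(1+b)(3+b)$ for $n=1$ and $\lambda^{-1}=3+2b$ for $n=2$. In both cases
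$ne_1+2e_2=1$. So $G=\ell^{-1}\mu^{e_2}\prod_{i\in I}|a_i|^{e_1}$ is a continuous function on $\calM$.
Consider the invariant set $\Sigma$ where $\mu>0$ and $a_i\ne0$ exactly for $i\in I$. On it
$\ell'=-Q(a)-2\mu=Q(k_1,k_2,k_3)$, and
$$
(\ln G)'=-\big(\lambda\ell^2+Q(k_1,k_2,k_3)\big)/\ell\le0 .
$$
The last step is the reversed Cauchy--Schwarz inequality for the Lorentzian form $-Q$, whose dual form
is $\sum_{i<j}d_id_j$. Equality holds only if $(k_i)$ is proportional to $(d_j+d_l)$.

Suppose $G$ is constant on an orbit segment in $\Sigma$. Then the ratios $k_i/K$ have these fixed
values, and the formula for $\ell'$ fixes all $k_i'/K^2$. Equation (\ref{eq:main}) with $i\notin I$
then determines $\mu/K^2$, and the constraint determines $Q(a)/K^2$. If $I=\{i,j\}$, then
$k_i\equiv k_j$ gives $|a_i|=|a_j|$. Thus the segment is a uniquely determined equilibrium $P$.

By the maximality of $I$, we have $G=0$ on $\omega(z)\setminus\Sigma$. At a maximum point of $G$ on
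$\omega(z)$, the function $G$ is constant along the backward orbit, so this point is $P$. If
$\omega(z)\ne\{P\}$, Lemma \ref{lem:omega} gives a segment in $\Sigma$ on which $G$ has a constant
value less than $G(P)$. This is impossible.
\end{proof}

\section{Local connection}\label{sec:bvp}

In this section and the next we work on one of the manifolds $\calM_0$, $\calM_+$. Put
$\theta_i=\ln(w_i/w_0)$, where $i=1,2$ on $\calM_0$ and $i=1,2,3$ on $\calM_+$. Then $(\theta,Z)$ are
global coordinates. On $\calM_0$ we have $w_3=0$, and statements about $w_0w_3$ can be ignored. Let
$$
\Omega_\delta=\{\theta:\ q<\delta,\ w_0w_3<\delta\},\qquad B_R=\{Z\in\R^2:|Z|\le R\}.
$$
As $\delta\to0$, the nonempty open sets $\Omega_\delta$ approach $\Lambda$ in $\Delta$. We prescribe
$\theta$ at the initial time and $Z$ at the final time.

\begin{thm}\label{thm:bvp}
Fix an integer $r\ge2$. There are $T,R_0>0$ such that for any $R\ge R_0$ and sufficiently small
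$\delta>0$:
\begin{itemize}
\item For any $\theta^0\in\Omega_\delta$ and $n\ge0$, system (\ref{eq:reg}) has a unique solution on
$0\le s\le nT$ with
$$
\theta(0)=\theta^0,\qquad Z(nT)=0,\qquad Z(jT)\in B_R,\quad j=0,\dots,n .
$$
\item Its initial value $Z(0)=g_n(\theta^0)$ is a smooth function with $|g_n|\le R_0/3$. The
derivatives of $g_n$ of order at most $r$ are bounded on $\Omega_\delta$ uniformly in $n$.
\item As $n\to\infty$, $g_n$ converges uniformly to a function $g\in C^{r-1}(\Omega_\delta)$.
\item A solution with $\theta(0)\in\Omega_\delta$ has $Z(jT)\in B_R$ for all $j\ge0$ if and only if
$Z(0)=g(\theta(0))$. In this case $|Z(jT)|\le R_0/3$, the function $Z(s)$ is bounded for $s\ge0$, and
$q,\,w_0w_3\to0$ as $s\to+\infty$.
\end{itemize}
\end{thm}

Let $\calG$ be the graph of $g$ obtained for $R=R_0$.

\begin{cor}\label{cor:graph}
\begin{itemize}
\item An orbit through a point of $\calG$ stays in $\calG$ for small positive and negative times.
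\item If $Z(s)$ is bounded for $s\ge0$ and $q,\,w_0w_3\to0$, then the solution lies in $\calG$ for all
large $s$.
\end{itemize}
\end{cor}

\begin{proof}
For a solution starting on $\calG$, the derivative $dZ/ds$ is bounded for $s\ge0$, and
$|Z(jT)|\le R_0/3$. So for small $|s_0|$ we have $\theta(s_0)\in\Omega_\delta$ and
$|Z(s_0+jT)|\le R_0$ for all $j\ge0$. This gives the first item. For the second, apply the theorem
with $R\ge\sup|Z|$ and with any large $s$ as the initial time. We get $|Z(s)|\le R_0/3$ for all large
$s$. Now apply it with $R=R_0$.
\end{proof}

\section{Proof of the connection theorem}\label{sec:proof}

Let $\Phi=(\Phi_1,\Phi_2)$ be the time $T$ map of (\ref{eq:reg}) in the coordinates $(\theta,Z)$, and
let $U(\theta)=\partial_Z\Phi_2(\theta,0)$.

\begin{lem}\label{lem:map}
There are $T,R_0,b,u>0$ with $u(b+1)^r\le1/8$ and the following property. For any $R$ there is $L>0$
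such that for any $\eps>0$, if $\delta$ is small enough, then on $\Omega_\delta\times B_R$:
\begin{itemize}
\item Solutions exist for $0\le s\le T$ and have uniformly bounded $Z$. The derivatives of $\Phi$ of
orders $1,\dots,r$ are bounded.
\item $\Phi$ multiplies $q$ and $w_0w_3$ by at most $1/2$. In particular $\Phi_1\in\Omega_\delta$.
\item We have
\begin{gather*}
|\Phi_2(\theta,0)|\le R_0,\qquad \|\partial_\theta\Phi_1\|\le b,\qquad
\|\partial_\theta\Phi_2\|\le L,\\
\|U^{-1}\|\le u,\qquad \|\partial_Z\Phi_1\|\le\eps,\qquad \|\partial_Z\Phi_2-U\|\le\eps .
\end{gather*}
\end{itemize}
\end{lem}

\begin{proof}
We have $d\theta_i/ds=f_i-f_0$ and
$$
\frac{\partial}{\partial\theta_j}=\sum_iw_i(\delta_{ij}-w_j)\frac{\partial}{\partial w_i}.
$$
These vector fields are polynomial, vanish at the vertices of $\Delta$, and preserve the class
$O(\Pi)$. So all derivatives in $(\theta,Z)$ of the right hand side of the system extend continuously
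to $\Delta\times\R^2$. Solutions in $\Lambda\times\R^2$ exist for all $s$, since the equation for $Z$
is linear there. Hence for fixed $T,R$, solutions starting in a compact neighborhood of
$\Lambda\times B_R$ exist up to time $T$. By the variational equations, the derivatives of $\Phi$
extend continuously to this neighborhood. By (\ref{eq:q}), so do the factors by which $q$ and $w_0w_3$
are multiplied. This proves the first item and gives $L$. It also shows that we only have to check the
other inequalities, in strict form, on $\Lambda\times B_R$.

There the variational equation is block triangular. Thus $\partial_Z\Phi_1=0$, and
$\partial_Z\Phi_2=U$ is the fundamental matrix of $A(w(s))$. Also $\partial_\theta\Phi_1$ is the
fundamental matrix of $B(w(s))$, where $B=(\partial(f_i-f_0)/\partial\theta_j)$ does not depend on $Z$
and vanishes at the vertices. At every vertex
$$
H=0,\qquad A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \langle AZ,Z\rangle\ge\tfrac12|Z|^2 .
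$$
Take a neighborhood of the vertices in which $H\le\beta/4$, $\|B\|\le1/(8r)$ and
$\langle AZ,Z\rangle\ge\frac14|Z|^2$. By Lemma \ref{lem:vert} there is $C$, independent of $T$, such
that on $\Lambda\times\R^2$
$$
\|U^{-1}\|\le Ce^{-T/4},\qquad \|\partial_\theta\Phi_1\|\le Ce^{T/(8r)},
$$
and the factors for $q$ and $w_0w_3$ are at most $Ce^{-\beta T/2}$. Put $u=2Ce^{-T/4}$ and
$b=2Ce^{T/(8r)}$. Choose $T$ so large that $u(b+1)^r\le1/8$ and $Ce^{-\beta T/2}<1/2$. Finally let
$R_0=1+\max_\Lambda|\Phi_2(\cdot,0)|$.
\end{proof}

\medskip\noindent{\it Proof of Theorem \ref{thm:bvp}.}
Take $\eps=1/(1+L)$. We pass from $n$ to $n+1$ by a graph transform, as in \cite{HPS}. Let
$g:\Omega_\delta\to B_{R_0/3}$ be any $C^1$ function with $\|Dg\|\le L$. For $\theta\in\Omega_\delta$
put
$$
\Psi(Z)=\Phi_2(\theta,Z)-g(\Phi_1(\theta,Z)),\qquad Z\in B_R .
$$
Then $\|D\Psi-U\|\le1$. Hence the map $Z\mapsto Z-U^{-1}\Psi(Z)$ has Lipschitz constant at most
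$u<1/2$, and
\begin{equation}\label{eq:expand}
\|(D\Psi)^{-1}\|\le2u,\qquad |\Psi(Z)-\Psi(\tilde Z)|\ge4|Z-\tilde Z| .
\end{equation}
This map moves $0$ by at most $u(R_0+R_0/3)\le R_0/6$, so it is a contraction of $B_R$ into itself.
Thus $\Psi$ has a unique zero $\hat g(\theta)\in B_R$, and $|\hat g|\le R_0/3$. It satisfies
\begin{equation}\label{eq:graph}
\Phi_2(\theta,\hat g(\theta))=g(\Phi_1(\theta,\hat g(\theta))).
\end{equation}
By the implicit function theorem, $\hat g$ is as smooth as $g$, and $\|D\hat g\|\le2u(L+Lb)\le L$. By
(\ref{eq:expand}), the transformation $g\mapsto\hat g$ contracts the uniform distance by a factor $1/4$.

Set $g_0=0$ and $g_{n+1}=\hat g_n$. Induction on $n$ gives the first item of the theorem, and $g_n$
converges uniformly to a function $g$.

Differentiate (\ref{eq:graph}) $j$ times, $2\le j\le r$. The derivative $D^jg_{n+1}$ appears with the
coefficient $D\Psi$. The derivative $D^jg_n$ appears once, applied to $j$ copies of the operator
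$\partial_\theta\Phi_1+\partial_Z\Phi_1Dg_{n+1}$, whose norm is at most $b+1$. The other terms contain
only derivatives of $\Phi$ and lower derivatives of $g_n$ and $g_{n+1}$. By induction on $j$, they are
bounded uniformly in $n$. Therefore
$$
\sup\|D^jg_{n+1}\|\le2u(b+1)^j\sup\|D^jg_n\|+C_j\le\tfrac14\sup\|D^jg_n\|+C_j .
$$
This proves the second item. The third follows from the Arzel\`a--Ascoli theorem, which also gives
$\|Dg\|\le L$.

We have $\hat g=g$, so $\Phi$ maps the graph of $g$ into itself. The properties of solutions starting
on the graph now follow from Lemma \ref{lem:map}. Conversely, by (\ref{eq:expand}), each application
of $\Phi$ to a point of $\Omega_\delta\times B_R$ multiplies $|Z-g(\theta)|$ by at least 4. So a
solution with all $Z(jT)\in B_R$ starts on the graph. \qed

\section{Limit sets off the attractor}\label{sec:W}

In this section we fix a solution of type VIII with $\omega(z)\subset V$ and consider it for
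$\tau\ge0$. Constants may depend on the solution. In the variables of section \ref{sec:reg}, define
$W\ge1$ by
$$
W^2=\frac{m^2}{p^2}+\cosh^2x=\frac{m^2+(a_2-a_1)^2}{4|a_1a_2|}.
$$
If $W\to\infty$, then $a_1a_2/K^2\to0$. By (\ref{eq:pc}),
\begin{equation}\label{eq:W}
\frac{d\ln W}{d\tau}=\psi=\frac{km^2+cm(a_2-a_1)}{K\,(m^2+(a_2-a_1)^2)}\ge-\frac{c}{2K}.
\end{equation}
The function $\psi$ is bounded along the solution. It is continuous near every point of
$V\setminus\GII$.

\begin{rem}
For $c=0$, $W$ is essentially a monotone function of Wainwright and Hsu \cite{WH}. Controlling such a
quotient during the passage along $\GII$ is an idea of Brehm \cite{Brehm}.
\end{rem}

\begin{lem}\label{lem:loss}
The arc $\GII$ has an open neighborhood $O\subset\calM$ such that $\int c\,dt\le2\pi$ on any orbit
segment in $O$. Consequently $\ln W$ decreases by at most $\pi$ on such a segment.
\end{lem}

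\begin{proof}
Let $O=\{2(a_2-a_1)^2+2\beta\mu<(k-S)^2+c^2\}$. On $\GII$ the left hand side is 0 and the right hand
side is $S^2$, so $\GII\subset O$. Let $\alpha\in[0,\pi]$ be the polar angle of the vector $(k-S,c)$.
Since $(k-S)'=-c^2+(a_2-a_1)^2+\beta\mu$, in $O$ we have
$$
\alpha'=c\,\Big(1-\frac{(a_2-a_1)^2+\beta\mu}{(k-S)^2+c^2}\Big)\ge\frac c2 .
$$
This proves the first claim, and (\ref{eq:W}) gives the second.
\end{proof}

Let $V_0=V\cap\{a_1a_2=0\}$.

\begin{lem}\label{lem:gain}
If $\zeta\in V_0\setminus\GII$, then $\int_{-T}^0\psi(\phi^\tau(\zeta))\,d\tau\to+\infty$ as
$T\to+\infty$.
\end{lem}

\begin{proof}
By (\ref{eq:kappa}), $\kappa$ has a limit as $\tau\to-\infty$. If the limit is 0, then by
(\ref{eq:con}) the orbit tends to a point of the Kasner circle. If it is positive, then $h=0$ on the
backward limit set. So this connected set lies in a level of $\kappa$ on the Kasner circle, and it is
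again a point. Call the limit point $P$.

Suppose $P=P_1$. There the rates (\ref{eq:rates}) for $a_1,a_2$ are negative, so $a_1=a_2=0$ on the
orbit. Then $k_1/k_2$ is constant, hence equal to 1, and $\zeta\in\GII$. Suppose $P=P_0$. In the same
way $a_3=0$. Also $a_i=0$ for some $i\in\{1,2\}$. Then $k_3/k_i$ is constant, hence equal to 0, and
$\zeta=P_0$ by (\ref{eq:con}).

Both cases are excluded by the assumption. So $m\ne0$ and $k>0$ at $P$, and $\psi(P)=k/K>0$.
\end{proof}

\begin{prop}\label{prop:dich}
Either $W\to\infty$ as $\tau\to+\infty$, or $W$ is bounded.
\end{prop}

\begin{proof}
The set $V_0\setminus O$ is compact. By Lemma \ref{lem:gain}, there are an open neighborhood
$O_1\subset\calM$ of this set and $T_1>0$ such that for each $\zeta\in O_1$,
\begin{equation}\label{eq:gain}
\int_{-T}^0\psi(\phi^\tau(\zeta))\,d\tau>\pi\quad\mbox{for some }T\in(0,T_1].
\end{equation}
The set $O\cup O_1$ is a neighborhood of $V_0$, and $\omega(z)\subset V$. Hence there are $\tau_*,W_*$
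such that the solution lies in $O\cup O_1$ whenever $\tau\ge\tau_*$ and $W\ge W_*$.

Suppose the proposition is false. Fix $W_1>\max(W_*,\liminf W)$, and let $C$ bound $|\psi|$ along the
solution. There is an interval $[\tau_0,\tau_1]$, $\tau_0\ge\tau_*$, on which $W\ge W_1$, with
$$
W(\tau_0)>e^{\pi+CT_1}W_1,\qquad W(\tau_1)=W_1 .
$$
By Lemma \ref{lem:loss}, this orbit segment is not contained in $O$. Let $\tau_2$ be the last time in
the interval at which the solution is outside $O$. The same lemma gives $W(\tau_2)\le e^\pi W_1$,
and so $\tau_2-\tau_0>T_1$. At time $\tau_2$ the solution lies in $O_1$. By (\ref{eq:gain}),
$W(\tau_2-T)<W_1$ for some $T\in(0,T_1]$. This contradicts the choice of the interval.
\end{proof}

\begin{prop}\label{prop:bounded}
If $W$ is bounded, then $\omega(z)=\calC$ and $Z$ is bounded.
\end{prop}

\begin{proof}
Boundedness of $W$ means that $x$ and $m/p$ are bounded.

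First we show that $\omega(z)$ contains a point with $p>0$. Otherwise $\omega(z)\subset\GII$. Then
$c/K$ is integrable in $\tau$ by Lemma \ref{lem:loss}. Its derivative is bounded, so $c/K\to0$, and
the solution tends to $P_0$ or $P_1$. The point $P_1$ is impossible, because $c/K$ grows near it by
(\ref{eq:rates}). If the limit is $P_0$, then $c/K$ and $\mu/K^2$ decay exponentially, whereas
$d\ln(p/K)/d\tau=h-k/K\to0$. By (\ref{eq:con2}), $k\ge p^2/(2K)$. Hence
$$
\Big|\frac{d\ln k}{d\tau}\Big|\le\const\,\Big(\frac cK+\frac\mu{K^2}\Big)\frac{K^2}{p^2}
$$
is integrable, and $k$ has a positive limit. Since $K$ decreases, this contradicts $k/K\to0$.

Next we estimate the mixed term $pc$. Put $\chi=pc/K^2$. Then
$d\ln\chi/d\tau=-S/K+2h\le-1/3+2h$. Lemma \ref{lem:aver} with $\eps=1/24$ gives
$$
\chi(\tau_2)\le\const\,e^{-(\tau_2-\tau_1)/4}\chi(\tau_1),\qquad \tau_2\ge\tau_1\ge0 .
$$
Since $dt=d\tau/K$ and $K$ decreases, it follows that
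\begin{equation}\label{eq:J}
J(t)=\int_t^\infty pc\,dt\le\const\,K\chi,\qquad \int_t^\infty J\,dt\le\const\,\chi .
\end{equation}

Now set
$$
v=\frac{m+J\cosh x}{p},\qquad \rho=\sqrt{v^2+\sinh^2x}.
$$
These functions are bounded, since $J/p\le\const\,c/K$. By (\ref{eq:pc}),
$$
v'=kv-p\sinh x\cosh x+J\,\frac mp\sinh x,\qquad x'=pv-J\cosh x .
$$
Therefore
$$
\tfrac12(\rho^2)'=kv^2+J\sinh x\,\Big(\frac mp\,v-\cosh^2x\Big)\ge-CJ\rho .
$$
The function $\rho$ is locally Lipschitz, so $\rho-C\int_t^\infty J\,dt$ is nondecreasing. Hence
$\rho$ has a limit $\rho_\infty$, and $\rho\le\rho_\infty+\const\,\chi$.

Take a point of $\omega(z)$ with $p>0$. On its orbit $c=0$ and $k>0$. Since $J/p\le\const\,c/K$, on
this orbit $W^2=1+\rho_\infty^2$ is constant. By (\ref{eq:W}) we get $m\equiv0$ there, and then
$x\equiv0$ by (\ref{eq:pc}). Thus $\rho_\infty=0$. For our solution this gives
$\rho\le\const\,\chi$, and with (\ref{eq:J}),
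\begin{equation}\label{eq:thin}
|x|+|m|/K\le\const\,\chi .
\end{equation}
By Lemma \ref{lem:comp}, $\sigma\asymp K$ and $q\asymp\chi$. So $Z$ is bounded.

Since $\chi\to0$, (\ref{eq:thin}) also gives $\omega(z)\subset\calC$. The limit set contains an
interior point of $\GVI$, and hence all of $\GVI$. Apply Lemma \ref{lem:omega} with $G=-k/K$ and
$G_0=-1/3$. The resulting point cannot lie on $\GVI$, where $k/K$ strictly increases. So it is an
interior point of $\GII$, and $\omega(z)=\calC$.
\end{proof}

\section{The exceptional set}\label{sec:end}

\noindent{\it Proof of Theorem \ref{thm:class}.}
The three properties exclude each other. By Proposition \ref{prop:matter} we may assume that
$\omega(z)\subset V$. By Propositions \ref{prop:dich} and \ref{prop:bounded}, either
$\omega(z)=\calC$ or $a_1a_2/K^2\to0$. By symmetry, either $\omega(z)=\calC'$ or $a_1a_3/K^2\to0$.
If both ratios tend to 0, then $\omega(z)\subset\calA$. \qed

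\medskip

LRS states form a submanifold of codimension 2, so Corollary \ref{cor:generic} follows. To prove
Theorem \ref{thm:exist}, we work on one of the manifolds $\calM_0$, $\calM_+$, and intersect all sets
with it. Fix $r\ge2$ and let $\calG$ be the graph from section \ref{sec:bvp}.

\begin{prop}\label{prop:E}
We have $\calG\subset\calE$, and every forward orbit in $\calE$ eventually lies in $\calG$.
\end{prop}

\begin{proof}
For a solution starting on $\calG$, the vector $Z$ is bounded and $q,\,w_0w_3\to0$ as $s\to+\infty$.
By Lemma \ref{lem:comp}, $W$ is bounded, $\tau\to+\infty$ together with $s$, and
$\omega(z)\subset V$. Proposition \ref{prop:bounded} gives $\omega(z)=\calC$.

Conversely, let $\omega(z)=\calC$. Then $\omega(z)\subset V$, and $a_1a_2/K^2$ does not tend to 0. By
Propositions \ref{prop:dich} and \ref{prop:bounded}, $Z$ is bounded. By Lemma \ref{lem:comp},
$s\to+\infty$ and $q,\,w_0w_3\to0$. Now use Corollary \ref{cor:graph}.
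\end{proof}

\noindent{\it Proof of Theorem \ref{thm:exist}.}
By Proposition \ref{prop:E}, $\calE$ is nonempty. By Lemma \ref{lem:comp} there is $\delta_1$ such
that any state in $N_{\delta_1}$ with $|Z|\le R_0$ has $\theta\in\Omega_\delta$. Then
$\calG\cap N_{\delta_1}$ is closed in $N_{\delta_1}$. By the first item of Corollary \ref{cor:graph},
an orbit segment in $N_{\delta_1}$ which meets $\calG$ is contained in $\calG$. Take
$\delta_2\le\delta_1$ from Proposition \ref{prop:matter}. Then Proposition \ref{prop:E} gives
\begin{equation}\label{eq:EG}
\calE\cap N_{\delta_2}=\calG\cap N_{\delta_2}.
\end{equation}
The flow carries every point of the invariant set $\calE$ into the open set $N_{\delta_2}$. So $\calE$
is an embedded $C^{r-1}$ submanifold of codimension 2. Since $r$ is arbitrary, it is $C^\infty$.

Now consider the vacuum case. By (\ref{eq:Fsize}), $\{F\ge F_0\}\subset N_{\delta_2}$ for large $F_0$.
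On $\calG$ we have $F^{-2}\asymp q$, where
$$
\ln q=\ln4+\tfrac12(\theta_1+\theta_2)-2\ln(1+e^{\theta_1}+e^{\theta_2}).
$$
This function is concave and tends to $-\infty$ as $|\theta|\to\infty$. By (\ref{eq:EG}), the sets
$\calE\cap\{F_0\le F\le F_1\}$ are therefore compact. Along an orbit in $\calE$ we have $F'>0$, and
$F\to\infty$ as $\tau\to+\infty$. The backward orbit cannot stay in one of these compact sets, since
there $dF/d\tau$ is bounded away from 0. So each orbit in $\calE$ crosses the compact 1-manifold
$\calE\cap\{F=F_0\}$ exactly once and transversely. Hence $\calE$ is the product of this manifold and
$\R$.

Finally, $\Omega_\delta$ is the complement of a compact convex subset of the plane, so $\calG$ is
connected. By Proposition \ref{prop:E}, so is $\calE$. Thus $\calE\cap\{F=F_0\}$ is a circle. \qed

\begin{rem}
The assumption $\gamma\ge1$ covers dust and radiation. It is needed for the sign of the last term in
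(\ref{eq:F}). For $2/3<\gamma<1$ our proof of Theorem \ref{thm:class} does not work, and that range
remains open.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BBL} E.~Beatriz, E.~Bonotto and P.~Lappicy, The Bianchi IX attractor in modified gravity.
arXiv:2603.13104.

\bibitem{Beguin} F.~B\'eguin, Aperiodic oscillatory asymptotic behavior for some Bianchi spacetimes.
{\it Class. Quantum Grav.} 27 (2010), 185005.

\bibitem{BD} F.~B\'eguin and T.~Dutilleul, Chaotic dynamics of spatially homogeneous spacetimes.
{\it Comm. Math. Phys.} 399 (2023).

\bibitem{BKL} V.~Belinskii, I.~Khalatnikov and E.~Lifshitz, Oscillatory approach to a singular point
in the relativistic cosmology. {\it Adv. Phys.} 19 (1970), 525--573.

\bibitem{BN} S.~Bolotin and P.~Negrini, Shilnikov Lemma for a nondegenerate critical manifold of a
Hamiltonian system. {\it Regul. Chaotic Dyn.} 18 (2013).

\bibitem{Brehm} B.~Brehm, Bianchi VIII and IX vacuum cosmologies: almost every solution forms particle
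horizons and converges to the Mixmaster attractor. arXiv:1606.08058.

\bibitem{HU1} J.~M.~Heinzle and C.~Uggla, Mixmaster: fact and belief.
{\it Class. Quantum Grav.} 26 (2009), 075016.

\bibitem{HU2} J.~M.~Heinzle and C.~Uggla, A new proof of the Bianchi type IX attractor theorem.
{\it Class. Quantum Grav.} 26 (2009), 075015.

\bibitem{HU3} J.~M.~Heinzle and C.~Uggla, Monotonic functions in Bianchi models: why they exist and
how to find them. {\it Class. Quantum Grav.} 27 (2010), 015009.

\bibitem{HPS} M.~Hirsch, C.~Pugh and M.~Shub, {\it Invariant Manifolds}. Lecture Notes in Math. 583,
Springer, 1977.

\bibitem{LHWG} S.~Liebscher, J.~H\"arterich, K.~Webster and M.~Georgi, Ancient dynamics in Bianchi
models: approach to periodic cycles. {\it Comm. Math. Phys.} 305 (2011), 59--83.

\bibitem{RT} M.~Reiterer and E.~Trubowitz, The BKL conjectures for spatially homogeneous spacetimes.
arXiv:1005.4908.

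\bibitem{Rin1} H.~Ringstr\"om, Curvature blow up in Bianchi VIII and IX vacuum spacetimes.
{\it Class. Quantum Grav.} 17 (2000), 713--731.

\bibitem{Rin2} H.~Ringstr\"om, The Bianchi IX attractor. {\it Ann. Henri Poincar\'e} 2 (2001),
405--500.

\bibitem{Shil} L.~P.~Shilnikov, On a Poincar\'e--Birkhoff problem. {\it Math. USSR Sb.} 3 (1967),
353--371.

\bibitem{WE} J.~Wainwright and G.~F.~R.~Ellis (eds.), {\it Dynamical Systems in Cosmology}.
Cambridge University Press, 1997.

\bibitem{WH} J.~Wainwright and L.~Hsu, A dynamical systems approach to Bianchi cosmologies: orthogonal
models of class A. {\it Class. Quantum Grav.} 6 (1989), 1409--1431.

\end{thebibliography}

\end{document}
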